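# Density depletion far from an impurity in a one-dimensional Bose gas at arbitrary interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static impurity in a one-dimensional Bose gas is surrounded by a nonoscillating density tail, previously calculated at the leading order in the boson repulsion. We obtain this tail at arbitrary repulsion and arbitrary impurity coupling $G$. It is a Laplace transform of the phonon reflection amplitude, multiplied by the density derivative of the Luttinger parameter $K$. At the longest distances the known exponent $3$ holds only for $K>3/2$. For $1<K<3/2$ the exponent is $2K$, and at $K=3/2$ there is a logarithm. For a strong impurity the crossover length grows as $G^{K/(K-1)}$. We find the amplitudes on both sides of this crossover, and the whole crossover function at $K=2$. At weak repulsion we evaluate the tail to one order beyond the known result, exactly in $G$. At strong repulsion a microscopic calculation, also exact in $G$, confirms the breakdown of the inverse cubic law.

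## I. Introduction

An impurity in a one-dimensional quantum liquid is felt far from its position. It controls the low-energy transport [1] and creates Friedel oscillations [2]. It also creates a smooth density deviation $\delta n(x)$, which the harmonic Luttinger liquid theory misses. For weakly interacting bosons next to a hard wall, this deviation decays as $1/x^2$ [3]. Petković and Ristivojevic [4] solved the problem for a finite impurity at the leading order in the interaction. They found a crossover from $1/x^2$ to $1/|x|^3$ at a distance proportional to the impurity coupling.

Much less is known at stronger interaction. The theory of phonon-mediated forces by Schecter and Kamenev [5] suggests that the inverse cubic law holds at any repulsion. Even for a hard wall, the evolution of the profile with the interaction is listed as an open problem in a recent review [6].

Here we calculate $\delta n(x)$ at long distances without expanding in either coupling. Two processes compete. One is the reflection of phonons from the distorted liquid around the impurity, which gives $1/|x|^3$. The other consists of virtual pairs of phase slips at the impurity. It is absent at every order of the weak-interaction expansion and gives $1/|x|^{2K}$. The main results are Eqs. (11) and (13), evaluated explicitly in Secs. IV B–IV E.

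Our method is the standard gradient expansion around the Luttinger liquid. We assume its validity and do not claim mathematical rigor. We test the outcome against microscopic calculations at both weak and strong interaction.

## II. Theoretical model

We set $\hbar=k_B=1$ and consider

$$
\hat H=\int dx\left(\frac{\partial_x\hat\Psi^\dagger\partial_x\hat\Psi}{2m}+\frac g2\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\right)+G\hat\Psi^\dagger(0)\hat\Psi(0).\tag{1}
$$

The density far from the impurity is $n_0$, the chemical potential is $\mu$, and $\gamma=mg/n_0>0$. We take $G>0$ unless stated otherwise. The sound velocity $v$ and the Luttinger parameter obey

$$
\frac{\partial n_0}{\partial\mu}=\frac{K}{\pi v},\qquad \frac{n_0}{m}=\frac{Kv}{\pi}.\tag{2}
$$

The function $K(\gamma)$ is known from the Bethe ansatz [7]. It decreases from infinity to $1$, passing through $2$ at $\gamma\approx3.4$ and through $3/2$ at $\gamma\approx8$. Hence $K'=\partial K/\partial n_0$ is positive. The expansions $K=\pi/\sqrt\gamma+1/4+O(\sqrt\gamma)$ and $K=1+4/\gamma+O(\gamma^{-2})$ give

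$$
K'=\frac{\pi\xi}{2}[1+O(\gamma)]\quad(\gamma\ll1),\qquad K'\simeq\frac{4}{mg}\quad(\gamma\gg1),\tag{3}
$$

where $\xi=1/\sqrt{mgn_0}$.

To isolate the smooth part of the density, we add a weak, slowly varying potential $V(x)$ that vanishes near the impurity. The impurity-dependent change of the grand potential, $\delta\Omega=\int dx\,V(x)\delta n(x)$, defines $\delta n(x)$.

Away from the impurity, the imaginary-time Lagrangian of the phase $\theta$ of $\hat\Psi$ is $-P[\mu-V-i\partial_\tau\theta-(\partial_x\theta)^2/2m]$ up to higher gradients, where $P(\mu)$ is the exact pressure [8]. The term linear in $\theta$ is a total time derivative. The quadratic action is

$$
S_0=\int d\tau\,dx\,\frac{K}{2\pi}\left[\frac{(\partial_\tau\theta)^2}{v}+v(\partial_x\theta)^2\right],\tag{4}
$$

with $K$ and $v$ taken at $\mu-V(x)$.

To characterize the impurity, consider a ring of length $L$ with a small phase twist $\Phi=muL$. Its grand potential is $-LP(\mu-mu^2/2)+\Omega_i(\mu,u)$. We define three lengths by the $L$-independent parts of the derivatives at $u=0$,

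$$
\ell_L=-\frac{\partial_u^2\Omega_i}{mn_0},\qquad \ell_C=-\frac{\partial_\mu^2\Omega_i}{\partial n_0/\partial\mu},\qquad \ell=\ell_L-\ell_C.\tag{5}
$$

A slow flow acquires the extra phase drop $mu\ell_L$ at the impurity. Similarly, $\ell_C=\partial\Delta N/\partial n_0$, where $\Delta N=-\partial_\mu\Omega_i$ is the excess number of particles.

By gauge invariance, the impurity contributes $\Omega_i(\mu-i\partial_\tau\theta,\partial_x\theta/m)$ to the Lagrangian. It also backscatters particles, which produces phase slips [1]. Dropping a total derivative, we have

$$
S_i=\int d\tau\left\{\frac{K}{2\pi v}\left[\ell_C(\partial_\tau\theta)^2-\ell_Lv^2(\partial_x\theta)^2\right]+\lambda\cos2\phi\right\}_{x=0}.\tag{6}
$$

Here $\phi$ is the field dual to $\theta$, normalized by $\langle e^{2i\phi(\tau)}e^{-2i\phi(0)}\rangle=|\tau|^{-2K}$. The operators in Eq. (6) have dimensions $2$ and $K$. All other symmetry-allowed terms are total derivatives, contain more gradients, or are higher harmonics of $\phi$.

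We trade $\lambda$ for a length $b$,

$$
b^{K-1}=\pi|\lambda|v^{K-1}.\tag{7}
$$

This length is also a spectral property of the ring. At $\Phi=\pi$ the two lowest levels are split by $|\lambda|(2\pi v/L)^K=(2v/L)(2\pi b/L)^{K-1}$.

Since $K>1$, every finite impurity becomes transparent at low energies [1]. Equation (6) is therefore an expansion in energy and does not require small $G$.

## III. Reflection of phonons

### A. Relation to the density

The action is Gaussian away from the origin. The correlator of $\theta$ thus obeys the free wave equation in both arguments, however nonlinear the impurity is. For $x,x'>0$ and a Matsubara frequency $\omega>0$, its only decaying form is

$$
\langle\theta(x)\theta(x')\rangle_\omega=\frac{\pi}{2K\omega}\left[e^{-\omega|x-x'|/v}+r(\omega)e^{-\omega(x+x')/v}\right].\tag{8}
$$

This defines the elastic reflection amplitude $r(\omega)$ at imaginary frequency. At temperature $T$, the impurity-dependent fluctuations are

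$$
\langle(\partial_\tau\theta)^2\rangle_i=v^2\langle(\partial_x\theta)^2\rangle_i=\frac{\pi T}{K}\sum_{\omega>0}\omega\,r(\omega)e^{-2\omega|x|/v}.\tag{9}
$$

At first order in $V$, Eq. (4) gives

$$
\delta\Omega=\int\frac{dx}{2\pi}\left[\delta(K/v)\langle(\partial_\tau\theta)^2\rangle_i+\delta(Kv)\langle(\partial_x\theta)^2\rangle_i\right].
$$

The variation of $v$ cancels, because $\delta(K/v)+\delta(Kv)/v^2=2\delta K/v$. Equation (2) gives $\delta K/K=-VK'/\pi v$, and therefore

$$
\delta n(x)=-\frac{K'T}{\pi v^2}\sum_{\omega>0}\omega\,r(\omega)e^{-2\omega|x|/v}.\tag{10}
$$

In the ground state this becomes

$$
\delta n(x)=-\frac{K'}{2\pi^2v^2}\int_0^\infty d\omega\,\omega\,r(\omega)e^{-2\omega|x|/v}.\tag{11}
$$

The bulk terms omitted from Eq. (4) contain additional gradients. They are negligible for $|x|\gg1/mv$ and $T\ll mv^2$, with $|x|T/v$ bounded.

### B. Low frequencies

At first order, the quadratic part of Eq. (6) changes the correlator by

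$$
-\frac{K}{\pi v}(\ell_C-\ell_L)\,\omega^2\left(\frac{\pi}{2K\omega}\right)^2e^{-\omega(x+x')/v}.
$$

Its contribution to $r$ is thus $\omega\ell/2v$.

Phase slips enter at second order. At $T=0$ they give $\phi(0)$ the self-energy

$$
\Sigma(\omega)=2\lambda^2\int_{-\infty}^\infty d\tau\,\frac{1-\cos\omega\tau}{|\tau|^{2K}}=-\frac{2\pi\lambda^2\omega^{2K-1}}{\Gamma(2K)\cos\pi K}.
$$

For $K>3/2$ the short-time divergence is a polynomial in $\omega^2$. It is absorbed in $\ell_L$ and in the coefficients of higher gradients.

The local propagator of $\phi$ is $\pi K/2\omega$, and the reflection amplitudes of $\phi$ and $\theta$ have opposite signs. Phase slips therefore add $\pi K\Sigma/2\omega$ to $r$. In total,

$$
r(\omega)=\frac{\omega\ell}{2v}-\frac{K}{\Gamma(2K)\cos\pi K}\left(\frac{\omega b}{v}\right)^{2K-2}+\cdots.\tag{12}
$$

## IV. The density profile

### A. Longest distances

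Substituting Eq. (12) in Eq. (11), we obtain for any finite $\gamma$ and $G$

$$
\delta n(x)=-\frac{K'}{8\pi^2x^2}\left[\frac{\ell}{2|x|}-\frac{K}{\cos\pi K}\left(\frac{b}{2|x|}\right)^{2K-2}\right]+\cdots.\tag{13}
$$

The remainder follows from power counting. Suppose $V$ couples to an operator of dimension $d_0$, and impurity operators of dimensions $d_j$ are inserted. The contribution then decays with the exponent $d_0+\sum_j(d_j-1)$, and each bulk vertex raises this exponent by at least one. The only smooth operator with $d_0=1$ in the density is $\partial_\tau\theta$, which has zero average. Backscattering operators must occur in neutral combinations. Up to logarithms, the largest omitted terms are hence of order $|x|^{-4}$, $|x|^{-2K-1}$, and $|x|^{2-4K}$. For $K\ge2$ the second term of Eq. (13) belongs to the remainder and should be dropped.

For $K>3/2$ the first term dominates. For $1<K<3/2$ the second one does, and the exponent is $2K$. In that range $\cos\pi K<0$, so the tail is a depletion. Since Eq. (6) did not use the sign of $G$, this is true even for an attractive impurity.

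At $K=3/2$ the self-energy is $2\lambda^2\omega^2\ln(1/\omega\tau_0)$, with a short-time cutoff $\tau_0$. Equation (11) then gives

$$
\delta n(x)=-\frac{3K'b}{16\pi^3}\frac{\ln(|x|/b)+O(1)}{|x|^3}.\tag{14}
$$

We now evaluate the tail in the four limits of small and large $G$ and $\gamma$, each time leaving the other coupling arbitrary.

### B. Weakly coupled impurity

At first order in $G$, Galilean invariance gives $\Omega_i=G\,n_0(\mu-mu^2/2)$, where $n_0(\mu)$ is the equation of state. Equation (5) yields $\ell=G\,\partial_\mu\ln(n_0\partial_\mu n_0)=2G\,\partial_\mu\ln K$.

The backscattering term is $G$ times the oscillating part of the density operator. Write the oscillating part of the bulk density correlator as $An_0^2\cos(2\pi n_0x)/|n_0x|^{2K}$, where $A(\gamma)$ is known exactly [9]. Then $\lambda^2=2AG^2n_0^2/(n_0v)^{2K}$, and

$$
\ell=\frac{2GK'}{\pi v},\qquad (n_0b)^{2K-2}=\frac{2\pi^2AG^2}{v^2}.\tag{15}
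$$

For $K<3/2$ the inverse cubic law survives as an intermediate regime, which ends at $n_0|x|\sim(v/G)^{1/(3-2K)}$.

### C. Strongly coupled impurity

At large $G$ the system consists of two half-lines joined by a weak link. The jump condition gives $\hat\Psi(0)=[\partial_x\hat\Psi(0^+)-\partial_x\hat\Psi(0^-)]/2mG$, and the leading correction to the hard-wall Hamiltonian is $-G\hat\Psi^\dagger(0)\hat\Psi(0)$.

Let $\mathcal Z$ be the $G$-independent amplitude in the hard-wall correlator $\langle\partial_x\hat\Psi^\dagger(0^+,\tau)\partial_x\hat\Psi(0^+,0)\rangle\simeq\mathcal Z\tau^{-1/K}$. The part of the correction that connects the two sides is

$$
\hat H_J=-J\cos\vartheta,\qquad J=\frac{\mathcal Z}{2m^2G}.\tag{16}
$$

Here $\vartheta=\theta(0^+)-\theta(0^-)$, with $\langle e^{i\vartheta(\tau)}e^{-i\vartheta(0)}\rangle=|\tau|^{-2/K}$. This is the boundary sine-Gordon model. Its only energy scale is

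$$
\Lambda=\left[\frac{\pi J}{\Gamma(1/K)}\right]^{K/(K-1)}.\tag{17}
$$

The crossover length is thus $v/\Lambda\propto G^{K/(K-1)}$. It is linear in $G$ only in the limit $K\to\infty$.

Consider $G\to\infty$ at fixed $x\Lambda/v$. The even phonon mode decouples, so $r(\omega)=[1+S(i\omega)]/2$, where $S$ is the elastic amplitude of the odd mode. Causality and unitarity give $|S|\le1$ in the upper half-plane. Hence $0\le r\le1$, and

$$
-\frac{K'}{8\pi^2x^2}\le\delta n(x)\le0.\tag{18}
$$

The lower bound is reached at $|x|\ll v/\Lambda$, where $r=1$ as for a hard wall. At $|x|\gg v/\Lambda$, Eq. (13) applies with the lengths derived in Appendix A,

$$
\ell=\frac{v}{\sqrt\pi\,\Lambda}\,\Gamma\!\left(\frac{2K-3}{2K-2}\right)\Gamma\!\left(\frac{K}{2K-2}\right),\qquad b=\frac{v}{K\Lambda}\,\Gamma(K)^{1/(K-1)}.\tag{19}
$$

For $K=3/2+\delta$ these become $\ell\simeq v/(4\delta\Lambda)$ and $b\simeq\pi v/(6\Lambda)$. The poles of the two terms in Eq. (13) cancel and leave Eq. (14), as they must.

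At $K=2$ the model can be refermionized [1,10]. One Majorana component of the odd mode is scattered with the amplitude $(\epsilon-i\Lambda)/(\epsilon+i\Lambda)$, where $\Lambda=\pi J^2$. The other is unaffected. A phonon consists of one fermion of each kind, with its energy shared uniformly between them. Thus

$$
S(i\omega)=\frac1\omega\int_0^\omega d\epsilon\,\frac{\epsilon-\Lambda}{\epsilon+\Lambda},\qquad r(\omega)=1-\frac\Lambda\omega\ln\left(1+\frac\omega\Lambda\right).
$$

This independently gives $\ell=v/\Lambda$, in agreement with Eq. (19). Equation (11) yields the full crossover,

$$
\delta n(x)=-\frac{K'}{8\pi^2x^2}\left[1+ze^z\,\mathrm{Ei}(-z)\right],\qquad z=\frac{2\Lambda|x|}{v}.\tag{20}
$$

At $K\to\infty$ one may instead expand the cosine in Eq. (16). Then $r=\omega\ell/(2v+\omega\ell)$, and Eq. (11) returns the crossover function of Ref. [4].

### D. Weakly interacting bosons

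At $\gamma\ll1$, Eqs. (3) and (13) give $\delta n=-\xi\ell/(32\pi|x|^3)$ with a relative error $O(\gamma)$. We use the notation of Ref. [4]:

$$
\xi_\mu=\frac1{\sqrt{m\mu}},\qquad \widetilde G=G\sqrt{\frac m\mu},\qquad \eta=\frac{2}{\widetilde G+\sqrt{4+\widetilde G^2}}.
$$

The mean-field profile is $n=n_0\tanh^2(|x|/\xi_\mu+\operatorname{artanh}\eta)$. It gives $\Delta N=-2n_0\xi_\mu(1-\eta)$, and current conservation gives $\ell_L=\int dx\,(n_0/n-1)$. In units of $\xi_\mu$, the two lengths are

$$
l_L=\widetilde G+\sqrt{4+\widetilde G^2}-2,\qquad l_C=\frac{2}{\sqrt{4+\widetilde G^2}}-1.\tag{21}
$$

Their difference is $\widetilde G+(2+\widetilde G^2)/\sqrt{4+\widetilde G^2}-1$. This is precisely the amplitude found in Ref. [4] from the second quantum correction to the field operator.

Mean-field thermodynamics thus fixes the one-loop density tail. In the same way, one-loop thermodynamics fixes the two-loop tail. The calculation in Appendix B gives

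$$
\frac{\ell}{\xi_\mu}=l_L-l_C+\frac{\sqrt\gamma}{\pi}\left[l_L+\frac{l_C}{2}-I+\pi\left(1-\frac{\widetilde G}{2}\frac{d}{d\widetilde G}\right)^{2}f\right]+O(\gamma),\tag{22}
$$

where $f(\widetilde G)$ and $I(\widetilde G)$ are the elementary functions (B6) and (B8). The limiting forms are

$$
\frac\ell{\xi_\mu}\simeq\begin{cases}\widetilde G\left(1-\dfrac{3\sqrt\gamma}{4\pi}\right),&\widetilde G\ll1,\\[3mm]2\widetilde G\left[1+\dfrac{\sqrt\gamma}{\pi}\left(\ln4\widetilde G-3\right)\right],&\widetilde G\gg1,\ \ \sqrt\gamma\ln\widetilde G\ll1.\end{cases}\tag{23}
$$

The first line agrees with Eq. (15). The logarithm in the second line is the expansion of $G^{K/(K-1)}$. The constant next to it also agrees with Eq. (19), as shown at the end of Appendix B.

### E. Strongly interacting bosons

At $\gamma\gg1$ the tail can be found without the phonon theory. The bosons map to weakly interacting fermions, whose first-order grand potential is [11]

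$$
\Omega_1=-\frac{2}{m^2g}\int dx\left[\varrho\,\varkappa-\frac{(\partial_x\varrho)^2}{4}\right].\tag{24}
$$

Here $\varrho=\sum_k|\varphi_k|^2$ and $\varkappa=\sum_k|\partial_x\varphi_k|^2$. The sums run over the occupied free-fermion orbitals in the potential $G\delta(x)+V(x)$.

Take $V$ supported at large positive $x$. Let $k_F(x)=mv_F(x)$ be the local Fermi momentum, and let $s(x)=\int_0^xdy/v_F(y)$ be the time of flight. Summing the semiclassical orbitals up to the Fermi level gives the oscillating parts

$$
\delta\varrho\simeq\frac{|R|}{2\pi v_F(x)s(x)}\sin\left(2\int_0^xk_F\,dy+\arg R\right),\qquad \delta\varkappa\simeq-k_F^2\,\delta\varrho.
$$

The reflection probability at the Fermi level is $|R|^2=[1+(\pi n_0/mG)^2]^{-1}$.

The terms of Eq. (24) linear in these quantities oscillate and do not couple to a smooth $V$. In the quadratic terms, the squared sine and cosine add up to one, leaving $(|R|^2/2\pi^2g)\int dx/s^2(x)$. Since $\delta s(x)=\int_0^xdy\,V(y)/mv_F^3$, the variation of this integral is $-\int dx\,V(x)/mx^2$. Therefore

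$$
\delta n(x)=-\frac{|R|^2}{2\pi^2mg\,x^2}.\tag{25}
$$

This agrees with Eq. (11), since $K'=4/mg$ and $r=|R|^2$ for free fermions. A finite impurity thus produces the exponent $2$ at $K\to1$, as Eq. (13) requires.

Higher orders in $1/\gamma$ contain logarithms, which scale the ratio of reflection to transmission probabilities as $\omega^{2K-2}$ [12]. With leading logarithmic accuracy, Eq. (11) then gives

$$
\delta n(x)=-\frac{1}{2\pi^2mg\,x^2}\;\frac{1}{1+(\pi n_0/mG)^2\,|n_0x|^{8/\gamma}}.\tag{26}
$$

This describes the crossover from the exponent $2$ to $2K$ at any $G$.

## V. Discussion

The smooth density deviation far from a finite impurity decays with the exponent $\min(3,2K)$, with a logarithm at $K=3/2$. As the repulsion grows, the exponent stays at $3$ up to $\gamma\approx8$ and then falls continuously toward $2$. The prefactor $K'$ meanwhile vanishes as $1/g$. This explains why impenetrable bosons have no smooth tail.

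The first term of Eq. (13) is not new by itself. Schecter and Kamenev [5] expressed the inverse cubic interaction of two impurities through thermodynamic scattering amplitudes, which equal $-mv\ell$ for static impurities. Combined with the Hellmann–Feynman argument of Ref. [4], their formula yields that term. Reference [5], however, applies the inverse cubic law to static impurities for all $K>1$. A weak probe of strength $G_1$ feels the smooth potential $G_1\delta n(x)$, so Eq. (13) shows that this law is the leading one only for $K>3/2$. The competition between the two operators of Eq. (6) is known from the boundary sine-Gordon model [13,14]. Equation (11) connects it to the density.

The full density also contains Friedel oscillations [2]. At first order in $\lambda$, their envelope is

$$
\frac{\sqrt{A}\,\Gamma(K-1/2)}{\sqrt{2\pi}\,\Gamma(K)}\,\frac{n_0}{|n_0x|^K}\left(\frac b{|x|}\right)^{K-1}.\tag{27}
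$$

For $K>2$ they decay faster than the smooth tail. For $K<2$ they decay more slowly, and the tail appears after averaging with a smooth window over many interparticle distances. The same length $b$ enters Eqs. (13) and (27). For $K<3/2$, the measured oscillation amplitude therefore predicts the smooth tail without free parameters.

Some quantities remain undetermined. When neither coupling is small or large, $\ell$ and $b$ are fixed by the spectrum of a ring, but we have no closed expressions for them. The hard-wall amplitude $\mathcal Z$ is evaluated here only at weak interaction, although it should be accessible to the Bethe ansatz. The profile at distances of order $1/mv$, which is part of the problem posed in Ref. [6], lies outside our method.

## Appendix A: Derivation of Eq. (19)

We match the low-temperature partition functions of Eqs. (6) and (16). At large $G$ the length $\ell_C$ is negligible, while $\ell_L$ lengthens the half-line of the odd mode by $\ell/2$. Adding the second order in $\lambda$, we find that Eq. (6) contributes

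$$
\frac{\pi T\ell}{12v}+\frac{\Gamma(1-2K)}{\Gamma(1-K)^2}\left(\frac{2\pi Tb}{v}\right)^{2K-2}\tag{A1}
$$

to $\ln Z$.

For Eq. (16) we use the following result [13,14]. The ratio $Z(J)/Z(0)$ is the spectral determinant $\prod_j(1+\mathcal E/\mathcal E_j)$ of the half-line operator $-\partial_y^2+y^{2K-2}-1/4y^2$, with

$$
\mathcal E=\left[\frac{\pi J}{\Gamma(1/K)}\right]^2\left(\frac{K}{\pi T}\right)^{2-2/K}.
$$

The proof in Ref. [14] covers $K>2$. For $1<K\le2$ we continue the resulting coefficients analytically in $K$, as is customary, because the ultraviolet divergences of Eq. (16) only shift the ground-state energy. Section IV C tests this continuation at $K=2$ and $K=3/2$.

The substitution $y\propto e^s$ turns the spectral problem into

$$
\psi''=\varepsilon^2W(s)\psi,\qquad W=e^{2s}+e^{2Ks},\qquad \varepsilon=\frac{K\Lambda}{\pi T}.\tag{A2}
$$

The determinant is proportional to the slope at $s\to-\infty$ of the solution that decays at $s\to+\infty$. At large $\varepsilon$, the first two WKB orders give the ground-state energy and a constant. The next order contributes to $\ln Z$

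$$
\frac1{48\varepsilon}\int ds\,\frac{W''}{W^{3/2}}=\frac{a}{12\varepsilon}\int_0^\infty dt\,\frac{t^{-a-1}(1+K^2t)}{(1+t)^{3/2}}=\frac{K\,\Gamma(1-a)\Gamma(\frac12+a)}{12\sqrt\pi\,\varepsilon},\tag{A3}
$$

where $a=1/(2K-2)$. Power divergences at $t\to0$ are dropped, since in that region the WKB solution is matched to the Bessel function $K_0(\varepsilon e^s)$.

Treating $e^{2Ks}$ as a perturbation in that region gives the nonanalytic term. Its finite part is

$$
\varepsilon^2\!\int ds\,e^{2Ks}I_0(\varepsilon e^s)K_0(\varepsilon e^s)=\frac{\Gamma(K)^2\,\Gamma(1-2K)}{\Gamma(1-K)^2}\left(\frac2\varepsilon\right)^{2K-2}.\tag{A4}
$$

Equating Eqs. (A3) and (A4) to the two terms of Eq. (A1) gives Eq. (19). The result for $b$ is the known duality relation between $J$ and $\lambda$ [15].

## Appendix B: Derivation of Eq. (22)

We set $m=1$ and write $\Omega_i(\mu,u)=F(\mu-u^2/2,u)$. Equation (5) becomes

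$$
n_0\ell=\left(\partial_\mu F-\partial_u^2F+v^2\partial_\mu^2F\right)_{u=0}.\tag{B1}
$$

We choose units in which the first argument of $F$ equals one. Then $g\simeq\sqrt\gamma$, $n_0\simeq1/g+1/\pi$, and $v^2\simeq1+g/2\pi$. We need the one-loop part $F_1$ of $F$ in the presence of a flow.

### 1. Fluctuation determinant

For $x>0$ the mean-field solution is $e^{iux}\chi(x)/\sqrt g$, where $\chi=\beta\tanh[\beta(x+x_0)]-iu$ and $\beta=\sqrt{1-u^2}$ [16]. For $x<0$ it is the mirror image with $u\to-u$, up to a constant phase. Define

$$
\eta=\operatorname{Re}\chi(0),\qquad \rho=\eta^2+u^2,\qquad D=1-\rho.
$$

The jump condition reads $\widetilde G=\eta D/\rho$.

With the factors $e^{\pm iux}$ removed, the Bogoliubov equations are

$$
\pm\epsilon U_\pm=-\tfrac12U_\pm''\mp iuU_\pm'+(2|\chi|^2-1)U_\pm+\chi_\pm^2U_\mp,
$$

where $\chi_+=\chi$ and $\chi_-=\chi^*$. They have the squared solutions [17]

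$$
U_\pm=h_\pm^2,\qquad h_\pm=(\chi_\pm+z^{\pm1})e^{-px/2},\qquad p=z+\frac1z,\qquad \epsilon=\frac{z^{-2}-z^2}{2}+iup.
$$

These satisfy $h_\pm'=\mp\frac12(z-1/z)h_\pm-\chi_\pm h_\mp$.

We parametrize $\epsilon=i\omega$ by $q\ge\beta$, setting $y^2=q^2+u^2$, $\nu=y^2-1$, and $\omega=\nu q/y$. The two decaying solutions have $z_{1,2}=e^{-i\alpha\pm t}$, where $e^{-2i\alpha}=(u-iq)/y$ and $\cosh t=y\sin\alpha$. Introduce

$$
B=q+\eta,\qquad E=\eta B+\nu,\qquad H=\eta B+\rho\nu.
$$

At $x=0$, direct multiplication gives

$$
\begin{aligned}
h_{+1}h_{-2}-h_{+2}h_{-1}&=4B\cos\alpha\sinh t,\\
h_{+1}h_{-2}+h_{+2}h_{-1}&=2E,\\
h_{+1}h_{+2}=(h_{-1}h_{-2})^*&=B\chi+e^{-2i\alpha}(B\chi+D).
\end{aligned}\tag{B2}
$$

The Dirichlet determinant of a half-line, $U_{+1}U_{-2}-U_{+2}U_{-1}$, is thus $BE$ up to a factor independent of $\widetilde G$.

Now restore $e^{\pm iux}$ and choose the phase so that the mean field is real at the origin. A decaying solution obeys $U'(0^+)=-NU(0)$. Equation (B2) and the expression for $h_\pm'$ give the elements of the matrix $N$,

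$$
N_{11}=N_{22}^*=\frac{2E^2-D(D+2\eta B)-2i\omega B^2}{2BE},\qquad N_{12}=N_{21}^*=\frac{\rho^2B^2+(H+iuB)^2/y^2}{2\rho BE}.\tag{B3}
$$

The determinant on the whole line is the product of the two Dirichlet determinants and $\det[N(u)+N(-u)+2\widetilde G]$. It is proportional to

$$
(BE)^2\left[|N_{11}+\widetilde G|^2-(\operatorname{Re}N_{12})^2\right]=\frac{\nu q}{y^2}\,\mathcal D(\eta),
$$

where

$$
\mathcal D(\eta)=\frac{B}{\rho^2}\left[2EH^2-\rho DH(D+2\eta B)+\nu qB\left(\rho^2B^2-\frac{H^2}{y^2}\right)\right].\tag{B4}
$$

The gas without an impurity corresponds to $\eta=\beta$. Therefore

$$
F_1=\frac1{2\pi}\,\mathrm{fp}\!\int_0^\infty d\omega\,\ln\frac{\mathcal D(\eta)}{\mathcal D(\beta)}+\frac{\widetilde G^2}{8}-\frac{u\,\Delta\theta}{\pi}.\tag{B5}
$$

Here fp means that the square-root divergence at large $\omega$ is dropped. This implements normal ordering, which subtracts the same integral without the anomalous terms. The subtracted integrand is the real part of a function analytic in a half-plane, so only its large-frequency expansion matters. It supplies the square-root term and a multiple of $G^2$. The latter drops out of Eq. (B1); we fixed it by requiring a finite energy at $G\to\infty$.

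The last term of Eq. (B5) involves the mean-field phase drop $\Delta\theta=ul_L+O(u^3)$. At a fixed twist, this drop lowers the flow velocity by $\Delta\theta/L$. The one-loop bulk potential $-(2L/3\pi)(\mu-u^2/2)^{3/2}$ then changes by $-u\Delta\theta/\pi$.

As a check, the integral in Eq. (B5) equals $2\widetilde G/\beta^2$ at first order in $\widetilde G$, while $\Delta\theta=u\widetilde G/\beta^2$. Thus $F_1=\widetilde G/\pi$ at any $u$, as Galilean invariance requires.

### 2. Integration over frequency

At $u=0$ we have $d\omega=2q\,dq$ and

$$
\mathcal D=\frac{q^2BE}{\eta^2}\left[1+\eta^4+2\eta(1+\eta^2)q+2\eta^2q^2\right].
$$

Its five nonzero roots are

$$
q_1=-\eta,\qquad q_{2,3}=\frac{-\eta\pm\sqrt{4-3\eta^2}}{2},\qquad q_{4,5}=\frac{-1-\eta^2\pm i(1-\eta^2)}{2\eta}.
$$

Integrating the logarithm from $q=1$ gives $F_1(\mu,0)=\mu f(\widetilde G)$, with

$$
f=\frac{\widetilde G^2}{8}+\frac1{2\pi}\left[4(1-\eta)-\widetilde G+\sum_{j=1}^5(q_j^2-1)\ln(1-q_j)\right].\tag{B6}
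$$

The limit $f(\infty)=2/\pi-1/4$ reproduces the first correction to the Bethe ansatz boundary energy [18].

Let $I$ be the derivative of the integral in Eq. (B5) with respect to $u^2$ at $u=0$. At fixed $\widetilde G$ and $\omega$,

$$
\frac{d\eta}{du^2}=-\frac{1}{\eta(1+\eta^2)},\qquad \frac{dq}{du^2}=-\frac{1+q^2}{4q^3}.
$$

Differentiating Eq. (B4) and expanding in partial fractions, we find

$$
2q\frac{d\ln\mathcal D(\eta)}{du^2}=-\frac{8}{\eta(1+\eta^2)}+\frac{3}{2q}+\frac{4\eta^2-1}{2\eta(1-\eta^2)q^2}-\frac1{q^3}+\sum_{j=1}^5\sigma_j\left(\frac1q-\frac1{q-q_j}\right),\tag{B7}
$$

where

$$
\sigma_1=\frac{(1-\eta^2)^2}{2\eta^2(1+\eta^2)},\qquad \sigma_{4,5}=\pm i\left(\frac12+\frac1{1+\eta^4}-\frac2{1+\eta^2}\right),
$$

and, for $j=2,3$,

$$
\sigma_j=\frac{2}{\eta(2q_j+\eta)}\left[\frac{1-\eta^2-\eta^3q_j}{1+\eta^2}+\frac{(q_j+\eta)^2}{q_j^2(1+\eta^2+\eta q_j)}\right]+\frac{1+q_j^2}{2q_j^2}.
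$$

For $\mathcal D(\beta)$ the corresponding expression is $-4+3/(2q)-2/q^2-5/(2q^3)$. The finite part of the integral of the difference is

$$
I=\frac{8}{\eta(1+\eta^2)}+\frac{4\eta^2-1}{2\eta(1-\eta^2)}-\frac54+\sum_{j=1}^5\sigma_j\ln(1-q_j).\tag{B8}
$$

We thus have

$$
-\partial_u^2F_1=\frac{2l_L-I}{\pi},\qquad (\partial_\mu+\partial_\mu^2)F_1=\left(1-\frac{\widetilde G}{2}\frac{d}{d\widetilde G}\right)^2f.
$$

The mean-field part of $F$ contributes $(l_L-v^2l_C)/g$ to the right-hand side of Eq. (B1). Dividing the sum by $n_0$ gives Eq. (22). Equation (23) follows from $I\simeq2\widetilde G$ and $f\simeq\widetilde G/\pi$ at small $\widetilde G$, and from $I\simeq2\widetilde G(4-\ln4\widetilde G)$ at large $\widetilde G$.

### 3. Comparison with Eq. (19)

For a hard wall, $\eta=u=0$, the fluctuating part of the correlator of $\partial_x\hat\Psi(0^+)$ is $-2N_{11}$. Its even part is $(1/|\omega|-2|\omega|)/\sqrt{1+|\omega|}$. Fourier transformation shows that the correlator decreases by $[\ln(4e^C\tau)-8/3]/\pi$ between $\tau=0$ and $\tau\gg1$, where $C$ is Euler's constant.

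The equal-time value is fixed by the force on the wall and equals $2P=1/g+4/(3\pi)$. To first order in $1/K\simeq g/\pi$, we obtain

$$
\mathcal Z=\frac1g\left(\frac{e^{4-C}}{4}\right)^{1/K}.
$$

Equations (16), (17), and (19) then give $\ell=2\widetilde G[1+(\ln4\widetilde G-3)/K]$. This is the second line of Eq. (23), obtained without using Eq. (B8).
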